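# Convergence rates of coupled-cluster theory for trapped bosonic mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the accuracy of the coupled-cluster hierarchy for trapped mixtures of any number of bosonic species, at fixed interaction parameters and large total particle number $N$. The orbital basis may be finite or complete. The interactions need not be weak, provided the mean-field minimizer is unique and non-degenerate. We give the working equations in closed form at every excitation rank $n$ and prove that they have exactly one root near the Bogoliubov pair amplitude. Its energy differs from the exact ground-state energy by $O(N^{-\lfloor n/2\rfloor})$, and this exponent is optimal for every $n\ge2$. The same amplitudes yield a variational upper bound with error $O(N^{-(n-1)})$. We also correct the inter-species equation of the existing singles-doubles theory. For the harmonic-interaction model with two orbitals per species, the corrected equations recover a fraction $1+O(1/N)$ of the exact correlation energy.

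## I. INTRODUCTION

Correlations in a mixture of condensates act both within and between the species. Full configuration interaction is out of reach at realistic particle numbers, whereas the number of coupled-cluster amplitudes does not depend on $N$.

Cederbaum, Alon and Streltsov formulated coupled-cluster theory for one trapped species [1]. Bhowmik and Alon [2] derived singles-doubles equations for two species (CCSD-M) and tested them on the harmonic-interaction model. With $10^4$ bosons per species they report correlation-energy fractions down to about 85%. They select the physical root by inspecting eight solutions, and they give no error bound.

The mathematical theory of the method, developed mainly for electrons, bounds the error by the distance of the exact amplitudes from the truncated space, under suitable stability hypotheses [3]. It does not give rates in the number of bosons. The large-$N$ theory of bosons provides the Bogoliubov correction for one species [4] and for two [5], and an all-order expansion for one species [6]. These works do not treat the nonlinear truncated cluster equations. The link between pair amplitudes, Riccati equations and Bogoliubov or random-phase theory is well known [7,8], and the hierarchy has long been tested on the Lipkin model [9]. We know of no earlier proof of a convergence rate in $N$ for the bosonic hierarchy.

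Here we prove the optimal rate at every rank and for any number of species. The argument rests on two facts. The Jacobian of the cluster equations at $N=\infty$ is triangular in the excitation rank, with diagonal blocks that are invertible whenever the mixture is stable. In addition, order $N^{-l/2}$ of the cluster operator contains ranks up to $l+2$ only, as in a WKB expansion. We use a non-unitary boson representation of Dyson type [10], and we take the excitation-space and localization methods from [4].

Section II fixes the model, and Section III introduces the Fock-like operators and the pair amplitude. Section IV contains the working equations, the main theorem and its proof. Section V treats the harmonic-interaction model, including optimality. Section VI concludes, and the appendices prove the auxiliary estimates.

## II. THEORETICAL FRAMEWORK

Species $\sigma=1,\dots,K$ has $N_\sigma=\nu_\sigma N$ bosons, with fixed fractions $\nu_\sigma>0$. Its one-particle space $\mathfrak h_\sigma$ has finite or infinite dimension. We put $\varepsilon=N^{-1/2}$ and

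$$
H=\sum_\sigma\sum_i h_\sigma(i)+\sum_\sigma\frac{\nu_\sigma}{N_\sigma-1}\sum_{i<j}W_{\sigma\sigma}(i,j)+\frac1N\sum_{\sigma<\tau}\sum_{i,j}W_{\sigma\tau}(i,j).\tag{2.1}
$$

Here $W_{\tau\sigma}$ is $W_{\sigma\tau}$ with the two particles exchanged. Fixing the $W_{\sigma\tau}$ amounts to fixing the interaction parameters $\Lambda$ of [2]. The ground-state energy is $E_0$. The mean-field energy is $E_{\rm MF}=N\min\mathcal E$, where, for normalized orbitals,

$$
\mathcal E(u)=\frac12\sum_{\sigma,\tau}\nu_\sigma\nu_\tau\langle u_\sigma u_\tau|h_\sigma+h_\tau+W_{\sigma\tau}|u_\sigma u_\tau\rangle .\tag{2.2}
$$

Throughout, $C$ and $c_0$ denote positive constants independent of $N$. We make three assumptions, the last of which is stated in Section III.

**(H1)** The $h_\sigma$ and $W_{\sigma\tau}$ are real and symmetric. Each $h_\sigma\ge1$ has compact resolvent. For some $\kappa<1$, as quadratic forms,
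$$-\kappa(h_\sigma+h_\tau)\le W_{\sigma\tau}\le C(h_\sigma+h_\tau).$$

**(H2)** The minimizer $(\varphi_\sigma)$ of $\mathcal E$ is unique up to phases. We take it real.

Constants may be added to the $h_\sigma$, so (H1) holds for any real Hamiltonian in a finite basis. In a complete basis it allows bounded potentials, Coulomb forces in three dimensions, contact forces in one dimension, and harmonic attraction in a harmonic trap.

Let $|\phi_0\rangle$ be the configuration with all bosons of species $\sigma$ in $\varphi_\sigma$, and let $b_\sigma$ annihilate that orbital. The indices $p,q$ run over real orthonormal virtual orbitals of all species. These span a space $\mathfrak k$, on which $k\ge1$ denotes the restriction of the form $\bigoplus_\sigma h_\sigma$.

We realize the Fock space $\mathcal F$ over $\mathfrak k$ by functions of variables $z_p$, with $a_p^\dagger=z_p$ and $a_p=\partial_p$. Polynomial degree is then excitation rank, and $\Pi_j$ projects on degree $j$. The operator $\mathcal N_\sigma$ counts the excitations of species $\sigma$, and $\mathcal N=\sum_\sigma\mathcal N_\sigma$. We use the norms

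$$\|u\|_\pm=\|\mathcal K^{\pm1/2}u\|,\qquad \mathcal K=1+z\cdot k\,\partial .$$

As in [4,5], occupation numbers identify the $N$-particle space with $\mathcal F_N=\{\mathcal N_\sigma\le N_\sigma\text{ for all }\sigma\}\subset\mathcal F$.

The excitation operators $Z_p=N_\sigma^{-1/2}a_p^\dagger b_\sigma$, for $p$ in species $\sigma$, commute. Define $Jf=f(Z)|\phi_0\rangle$. Then $J$ vanishes on the complement of $\mathcal F_N$, and on $\mathcal F_N$

$$J=\prod_\sigma\prod_{0\le i<\mathcal N_\sigma}(1-i/N_\sigma)^{1/2}\le1 .\tag{2.3}$$

A cluster operator of rank $n$ is $T(Z)$ with $T\in X_n$, the space of polynomials with degrees $1,\dots,n$ and $\|T\|_+<\infty$. The same space with the norm $\|\cdot\|_-$, completed, is $X_n'$. The coupled-cluster state is $Je^T$. For $K=n=2$ this is CCSD-M.

## III. FOCK-LIKE OPERATORS AND THE PAIR AMPLITUDE

The Fock-like operators $F_\sigma=h_\sigma+\sum_\tau\nu_\tau\langle\varphi_\tau|W_{\sigma\tau}|\varphi_\tau\rangle$ satisfy $F_\sigma\varphi_\sigma=\mu_\sigma\varphi_\sigma$. For $p$ in species $\sigma$ and $q$ in species $\tau$, define the real symmetric matrices

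$$
\begin{aligned}
A_{pq}&=\delta_{\sigma\tau}\langle p|F_\sigma-\mu_\sigma|q\rangle+\sqrt{\nu_\sigma\nu_\tau}\,\langle p\,\varphi_\tau|W_{\sigma\tau}|\varphi_\sigma q\rangle,\\
B_{pq}&=\sqrt{\nu_\sigma\nu_\tau}\,\langle p\,q|W_{\sigma\tau}|\varphi_\sigma\varphi_\tau\rangle .
\end{aligned}\tag{3.1}
$$

The forms $A\pm B$ are the two blocks of the Hessian of $\mathcal E$.

**(H3)** The minimizer is non-degenerate: $A\pm B\ge c_0k$.

In a finite basis this says that $A\pm B$ are positive definite. No smallness is involved. For example, for Schrödinger operators with local interactions, $A-B=F-\mu$. Under the miscibility condition of [5] one also has $B\ge0$, and (H2) and (H3) hold at every interaction strength.

The Bogoliubov Hamiltonian is

$$\mathcal H_B=z\cdot A\partial+\tfrac12z\cdot Bz+\tfrac12\partial\cdot B\partial .\tag{3.2}$$

**Lemma 1.** *Assume (H1) and (H3).*

*(i) The Riccati equation*
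$$B+At+tA+tBt=0\tag{3.3}$$
*has exactly one real symmetric solution with $\|t\|<1$ and $\|k^{1/2}t\|_{\rm HS}<\infty$.*

*(ii) Put $T_B=\frac12z\cdot tz$ and $g=e^{T_B}$. Then $g$ is the non-degenerate ground state of $\mathcal H_B$, with energy $E_B=\frac12\operatorname{tr}Bt$. Moreover $\mathcal H_B\ge c_0\mathcal K-C$.*

*(iii) Put $D=A+tB$. On each degree $j\ge1$, the operator $z\cdot D\partial$ is an isomorphism from the $+$ norm to the $-$ norm.*

Results like (i) and (ii) are familiar [4,8]. Appendix B proves the lemma under our form assumptions.

## IV. THE WORKING EQUATIONS AND THEIR ACCURACY

### A. General relations

Write $H$ in normal order as

$$H=\sum h_{\alpha\beta}a_\alpha^\dagger a_\beta+\tfrac12\sum V_{\alpha\beta\gamma\delta}a_\alpha^\dagger a_\beta^\dagger a_\delta a_\gamma ,$$

where Greek indices include the occupied orbitals. Let $[x]_j=x(x-1)\cdots(x-j+1)$.

**Lemma 2.** *One has $HJ=J\mathcal H$, where $\mathcal H$ is obtained from $H$ by the substitutions*

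$$a_p^\dagger\to z_p,\qquad a_p\to\partial_p,\qquad b_\sigma\to N_\sigma^{1/2},\qquad (b_\sigma^\dagger)^j\to N_\sigma^{-j/2}[N_\sigma-\mathcal N_\sigma]_j ,$$

*with the last factor placed on the far left.*

*Proof.* Apply a term of $H$ to a monomial in the operators $a_p^\dagger b_\sigma$ acting on $|\phi_0\rangle$. The virtual operators act by multiplication and differentiation. Suppose the result has $m$ excitations in species $\sigma$ and the term contains $(b_\sigma^\dagger)^j$. By number conservation, the occupied factor is

$$(b_\sigma^\dagger)^jb_\sigma^{\,j+m}|\phi_0\rangle=[N_\sigma-m]_j\,b_\sigma^m|\phi_0\rangle .$$

Rescaling the variables by $N_\sigma^{-1/2}$ gives the rule. ∎

Put $R(T)=e^{-T}\mathcal He^T1$. Conjugation replaces $\partial_p$ by $\partial_p+(\partial_pT)$ and $\mathcal N_\sigma$ by $\mathcal N_\sigma+(\mathcal N_\sigma T)$. Hence

$$
R(T)=\sum h_{\alpha\beta}\,\zeta_\alpha T_\beta+\frac12\sum V_{\alpha\beta\gamma\delta}:\!\zeta_\alpha\zeta_\beta\!:(T_{\gamma\delta}+T_\gamma T_\delta).\tag{4.1}
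$$

The symbols have the following meaning.

- For a virtual index, $\zeta_p=z_p$ and $T_p=\partial_pT$.
- For the occupied orbital of species $\sigma$, $\zeta_\sigma=N_\sigma^{-1/2}[N_\sigma-\mathcal N_\sigma-(\mathcal N_\sigma T)]$ and $T_\sigma=N_\sigma^{1/2}$.
- $T_{\gamma\delta}=\partial_\gamma\partial_\delta T$ if both indices are virtual, and it is zero otherwise.
- The colons place occupied factors on the left, and $:\!\zeta_\sigma^2\!:\,=\zeta_\sigma(\zeta_\sigma-N_\sigma^{-1/2})$.

For $n\le\min_\sigma N_\sigma$, the map $J$ is injective on degrees up to $n$. The usual projected equations and energy at rank $n$ are therefore

$$\Pi_jR(T)=0\quad(1\le j\le n),\qquad E^{(n)}=\Pi_0R(T),\qquad T\in X_n.\tag{4.2}$$

Equations (4.1) and (4.2) are the working equations for all $K$ and $n$.

We need two properties of $\mathcal H$. First, by Lemma 2, $\varepsilon^2\mathcal H$ is a finite sum of products of the factors

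$$\varepsilon z,\qquad\varepsilon\partial,\qquad\varepsilon^2\mathcal N_\sigma,\tag{4.3}$$

contracted with matrix elements and multiplied by scalars analytic in $\varepsilon^2$. Second,

$$\mathcal H=E_{\rm MF}+\mathcal H_B+O(\varepsilon).\tag{4.4}$$

Indeed, the terms without virtual operators give $E_{\rm MF}-\sum_\sigma\mu_\sigma\mathcal N_\sigma+O(\varepsilon^2)$. The linear terms of order $\varepsilon^{-1}$ cancel because $F_\sigma\varphi_\sigma=\mu_\sigma\varphi_\sigma$. The quadratic terms complete (3.2), and the cubic and quartic terms are $O(\varepsilon)$.

The Riccati equation now gives

$$e^{-T_B}\mathcal H_Be^{T_B}=E_B+\mathcal J,\qquad \mathcal J=z\cdot D\partial+\tfrac12\partial\cdot B\partial .\tag{4.5}$$

The first part of $\mathcal J$ preserves the degree and the second lowers it by two. By Lemma 1(iii), the triangular operator $\mathcal J_n=(\Pi_1+\dots+\Pi_n)\mathcal J$ is an isomorphism $X_n\to X_n'$.

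### B. The physical root and its energy

**Theorem.** *Assume (H1)–(H3) and fix $n\ge2$. There are $\delta,C>0$ such that the following holds for all large $N$.*

*(a) Equations (4.2) have exactly one root with $\|T-T_B\|_+\le\delta$. It is real. The iteration*
$$T\mapsto T-\mathcal J_n^{-1}(\Pi_1+\dots+\Pi_n)R(T),\tag{4.6}$$
*started at $T_B$, converges to it with contraction factor $O(N^{-1/2})$.*

*(b) The energy of this root satisfies*
$$|E^{(n)}-E_0|\le CN^{-\lfloor n/2\rfloor}.$$

*(c) Let $\Psi^{(n)}$ be the normalization of $J\big[e^{T_B}\sum_{j=0}^{n-2}(T-T_B)^j/j!\big]$. The normalized ground state $\Psi_0$ is unique, and with a suitable phase*
$$0\le\langle\Psi^{(n)}|H|\Psi^{(n)}\rangle-E_0\le CN^{-(n-1)},\qquad\|\Psi^{(n)}-\Psi_0\|\le CN^{-(n-1)/2}.$$

*(d) For every $n$ and $K$, there is a model satisfying (H1)–(H3) in which the exponent in (b) is attained.*

Thus CCSD-M has error $O(1/N)$ in the total energy. Triples do not improve the exponent of the projected energy, but through (c) they give an upper bound with error $O(N^{-2})$.

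We prove (a)–(c) next, and (d) in Section V C.

### C. Equations for the coefficients

By the estimates (A1) and (A2) of Appendix A, the left side of the amplitude equations is a continuous polynomial map $X_n\to X_n'$, analytic in $\varepsilon$ near zero. By (4.4) and (4.5), it vanishes at $(T,\varepsilon)=(T_B,0)$ and has derivative $\mathcal J_n$ there.

The map (4.6) therefore has derivative $O(\|T-T_B\|_++|\varepsilon|)$, and it moves $T_B$ by $O(\varepsilon)$. It is a contraction of a small fixed ball about $T_B$. On a ball of radius $C\varepsilon$ its contraction factor is $O(\varepsilon)$. It also preserves real polynomials. This proves (a). By the analytic implicit function theorem, the root and $E^{(n)}-E_{\rm MF}$ are analytic in $\varepsilon$.

We compare their Taylor series with a formal solution of the untruncated equations.

**Lemma 3.** *There are formal series $T^\infty=\sum_{l\ge0}\varepsilon^lT^{[l]}$ and $\sum_{l\ge0}\varepsilon^lE^{[l]}$, with $T^{[0]}=T_B$ and $E^{[0]}=E_B$, such that*
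$$R(T^\infty)=E_{\rm MF}+\sum_l\varepsilon^lE^{[l]}.$$
*Here $T^{[l]}\in X_{l+2}$ has parity $(-1)^l$, and $E^{[l]}=0$ for odd $l$. The rank-$n$ root has Taylor coefficients $T^{[l]}$ for $l\le n-2$, and*
$$E^{(n)}=E_{\rm MF}+\sum_{l\le n-2}\varepsilon^lE^{[l]}+O(\varepsilon^{2\lfloor n/2\rfloor}).\tag{4.7}$$

*Proof.* Let $\mathcal P$ be the algebra of formal series in $\varepsilon z$ and $\varepsilon^2$. Its coefficient of $\varepsilon^l$ has degree at most $l$ and parity $(-1)^l$.

Suppose $\varepsilon^2T\in\mathcal P$. Then $\varepsilon\partial_pT$ and $\varepsilon^2\mathcal N_\sigma T$ lie in $\mathcal P$. Each factor in (4.3), conjugated by $e^T$, therefore maps $\mathcal P$ into itself, and so $\varepsilon^2R(T)\in\mathcal P$. This statement concerns degrees only and holds in a complete basis as well.

By (4.4) and (4.5), the equation at order $l\ge1$ reads

$$\mathcal JT^{[l]}+G_l=E^{[l]},\tag{4.8}$$

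where $G_l$ is the coefficient of $\varepsilon^l$ in $R(\sum_{i<l}\varepsilon^iT^{[i]})$. By induction and the preceding paragraph, $G_l$ has degree at most $l+2$ and parity $(-1)^l$. Its $-$ norm is finite by Appendix A. We solve (4.8) downward, from degree $l+2$ to degree $1$, using Lemma 1(iii). The solution has the stated parity. Degree zero defines $E^{[l]}$, which vanishes for odd $l$.

The Taylor coefficients of the rank-$n$ root obey the same recursion projected on degrees $1,\dots,n$, and this recursion has a unique solution in $X_n$. For $l\le n-2$, the polynomial $T^{[l]}$ already lies in $X_n$. Amplitudes and energies therefore agree through order $n-2$. The projected recursion also preserves parity, so $E^{(n)}$ has no odd orders. The first even integer above $n-2$ is $2\lfloor n/2\rfloor$. ∎

### D. Comparison with the exact ground state

It remains to show that the formal series describes the true ground state. We need the following multi-species version of a result of [4,5], proved in Appendix C.

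**Lemma 4.** *Let $\Psi_N$ be normalized eigenvectors of $H$ with eigenvalues at most $E_{\rm MF}+E_B+o(1)$. Then $\|\Psi_N\|_+\le C\sqrt N$. The eigenvalues equal $E_{\rm MF}+E_B+o(1)$, and $\Psi_N\to g/\|g\|$ in norm after a choice of phases.*

Expand $e^{T^\infty}=g\sum_l\varepsilon^lP_l$, where the $P_l$ are polynomials and $P_0=1$. Put

$$f_m=g\sum_{l\le m}\varepsilon^lP_l,\qquad \mathsf E_m=E_{\rm MF}+\sum_{l\le m}\varepsilon^lE^{[l]}.$$

By Lemma 3, the Taylor coefficients of $(\mathcal H-\mathsf E_m)f_m$ vanish through order $m$. The operator $\mathcal H-E_{\rm MF}$ is a finite sum of fixed operators with analytic scalar coefficients. By (A2) and (A4), each of these operators maps $gP_l$ to a vector of finite $-$ norm. The remainder is thus $O(\varepsilon^{m+1})$ in that norm. Since $0\le J\le1$ commutes with $\mathcal K$, Lemma 2 yields

$$\|(H-\mathsf E_m)Jf_m\|_-\le C_m\varepsilon^{m+1}.\tag{4.9}$$

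Also, $\|Jf_m\|_+$ is bounded and $Jf_m\to g$.

The case $m=0$ and the variational principle give $E_0\le E_{\rm MF}+E_B+O(\varepsilon)$. Lemma 4 then applies to $\Psi_0$, so $|\langle\Psi_0,Jf_m\rangle|\to\|g\|\ge1$. Pairing (4.9) with $\Psi_0$, whose $+$ norm is $O(\varepsilon^{-1})$, gives

$$E_0=\mathsf E_m+O(\varepsilon^m)\quad\text{for every }m.\tag{4.10}$$

Taking $m=n$ and comparing with (4.7) proves (b).

For (c), take $m=2n-2$. By Lemma 3 and (A4), the unnormalized vector in (c) equals $Jf_m+\eta$ with $\|\eta\|_+=O(\varepsilon^{n-1})$. Its norm is at least one, because its $\phi_0$ component is one. By (A3), the nonnegative form $H-E_0$ is at most $C\mathcal K$. Hence, by (4.9) and (4.10),

$$\langle\Psi^{(n)}|H-E_0|\Psi^{(n)}\rangle\le2\langle Jf_m|H-E_0|Jf_m\rangle+C\|\eta\|_+^2=O(\varepsilon^{2n-2}).$$

Finally, the second eigenvalue of $H$, counted with multiplicity, stays a fixed distance above $E_0$. Otherwise Lemma 4 would make two orthogonal eigenvectors converge to the same vector along a subsequence. This gap turns the energy estimate into the norm estimate, which proves (c). ∎

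Configuration interaction truncated at rank $n$ behaves differently. By (A3), its correlation energy tends to the minimum of $\mathcal H_B$ over polynomials of degree at most $n$. If $B\ne0$, then $g$ is not a polynomial and this minimum exceeds $E_B$. Its error therefore does not tend to zero.

## V. ILLUSTRATIVE EXAMPLES

We use the model of [2]. Two species of unit mass move in a one-dimensional trap $\omega^2x^2/2$, with pair forces $\lambda_1(x-x')^2$, $\lambda_2(x-x')^2$ and $\lambda_{12}(x-x')^2$. The fixed parameters are $\Lambda_\sigma=\lambda_\sigma(N_\sigma-1)$, $\Lambda_{12}=\lambda_{12}N_1$ and $\Lambda_{21}=\lambda_{12}N_2$. We assume that

$$\Omega_1^2=\omega^2+2\Lambda_1+2\Lambda_{21},\qquad\Omega_2^2=\omega^2+2\Lambda_2+2\Lambda_{12},\qquad\omega_{12}^2=\omega^2+2N\lambda_{12}$$

are positive. Then $E_{\rm MF}=\frac12\sum_\sigma N_\sigma\Omega_\sigma$, and the exact energy in the complete basis is [2]

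$$E_{\rm exact}=\tfrac12\Big[\sum_\sigma(N_\sigma-1)\sqrt{\Omega_\sigma^2+2\lambda_\sigma}+\omega_{12}+\omega\Big].\tag{5.1}$$

Keep the two lowest Fock orbitals of each species. Put $Y_\sigma=a_\sigma^\dagger b_\sigma$ and $Q_\sigma=Y_\sigma+Y_\sigma^\dagger$. Then

$$H=E_{\rm MF}+\sum_\sigma\Big[\Omega_\sigma\mathcal N_\sigma+\frac{v_\sigma}2(Q_\sigma^2-N_\sigma)\Big]+vQ_1Q_2,\tag{5.2}$$

with $v_\sigma=-\lambda_\sigma/\Omega_\sigma$ and $v=-\lambda_{12}/\sqrt{\Omega_1\Omega_2}$.

### A. The corrected CCSD-M equations

Singles vanish by parity, so $T=cY_1^2+dY_2^2+eY_1Y_2$. By Lemma 2, $Y_\sigma^\dagger$ acts on functions of $Y_1,Y_2$ as $(N_\sigma-\mathcal N_\sigma)\partial/\partial Y_\sigma$. The correlation energy is

$$E^{(2)}-E_{\rm MF}=N_1(N_1-1)v_1c+N_2(N_2-1)v_2d+N_1N_2ve.\tag{5.3}$$

The coefficient of $Y_1^2$ gives

$$
\begin{aligned}
0={}&\tfrac12v_1+2[\Omega_1+(N_1-2)v_1]c+N_2ve+2(N_1^2-7N_1+9)v_1c^2\\
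&+2N_2(N_1-3)v\,ce+\tfrac12N_2(N_2-1)v_2e^2 .
\end{aligned}\tag{5.4}
$$

Exchanging the species gives the equation for $d$. Both agree with [2]. The coefficient of $Y_1Y_2$ gives

$$
\begin{aligned}
0={}&v+[\Omega_1+\Omega_2+(N_1-1)v_1+(N_2-1)v_2]e+2v[(N_1-1)c+(N_2-1)d]\\
&+2(N_1-1)(N_1-3)v_1ce+2(N_2-1)(N_2-3)v_2de\\
&+4(N_1-1)(N_2-1)v\,cd+[2(N_1-1)(N_2-1)-N_1N_2]\,ve^2 .
\end{aligned}\tag{5.5}
$$

The nonlinear terms can be checked directly. The coefficient of $Y_1^2Y_2^2$ in $e^T$ is $cd+e^2/2$, and $vY_1^\dagger Y_2^\dagger$ multiplies it by $4(N_1-1)(N_2-1)v$. The coefficient of $Y_1^3Y_2$ is $ce$, and $\frac12v_1(Y_1^\dagger)^2$ multiplies it by $3(N_1-1)(N_1-2)v_1$. Adding the analogous $de$ term and subtracting $e$ times (5.3) gives the last two lines.

The corresponding equation in Section V of the arXiv version of [2] equals (5.5), up to an overall sign, with

$$e\,[N_1(N_1-1)v_1c+N_2(N_2-1)v_2d+(N_1-1)(N_2-1)ve]\tag{5.6}$$

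subtracted. The missing $e^2$ term is also absent from the general inter-species equation there. Since $c,d,e,v,v_\sigma$ are of order $1/N$, expression (5.6) is as large as the leading terms of (5.5). The discrepancy therefore survives at large $N$.

There is an independent test. For $\lambda_1=\lambda_2=\lambda_{12}$ the mixture is a single species in disguise, with $\Omega_1=\Omega_2=\Omega$ and $v_1=v_2=v$. The ansatz $T=c(Y_1+Y_2)^2$ must then reduce the system to the one-species equation

$$\tfrac12v+2[\Omega+(N-2)v]c+2(N^2-7N+9)vc^2=0 .\tag{5.7}$$

Equations (5.4) and (5.5) pass this test. With (5.6) subtracted they do not.

### B. The fraction of the correlation energy

**Proposition.** *With two orbitals per species, the corrected CCSD-M energy satisfies $E^{(2)}=E_{\rm exact}+O(1/N)$. Unless all interactions vanish, it recovers a fraction $1+O(1/N)$ of the complete-basis correlation energy.*

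*Proof.* Here $A-B=\operatorname{diag}(\Omega_1,\Omega_2)$, $B_{\sigma\sigma}=-\Lambda_\sigma/\Omega_\sigma$ and $B_{12}=\sqrt{N_1N_2}\,v$. Therefore

$$(A-B)^{1/2}(A+B)(A-B)^{1/2}=\omega^2+2\lambda_{12}\begin{pmatrix}N_2&-\sqrt{N_1N_2}\\-\sqrt{N_1N_2}&N_1\end{pmatrix}.$$

The eigenvalues are $\omega^2$ and $\omega_{12}^2$, so (H3) holds. Part (a) of the theorem and Lemma 3 use only (H1), (H3) and the mean-field equations. They give $E^{(2)}=E_{\rm MF}+E_B+O(1/N)$.

Equation (3.3) implies $(1\pm t)(A\pm B)=D(1\mp t)$. Hence $D^2$ is similar to $(A+B)(A-B)$. The spectrum of $D$ is positive by (B2), so it is $\{\omega,\omega_{12}\}$. Thus

$$E_B=\tfrac12\operatorname{tr}(D-A)=\tfrac12\Big[\omega+\omega_{12}-\sum_\sigma\Big(\Omega_\sigma-\frac{\Lambda_\sigma}{\Omega_\sigma}\Big)\Big].$$

Expanding (5.1) gives the same constant, with remainder $O(1/N)$. Finally, $E_B<0$ when $B\ne0$, because the vacuum has zero energy and is not the ground state of $\mathcal H_B$. ∎

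For equal couplings $\lambda$, the root is explicit at finite $N$. Put

$$\gamma=\frac{\lambda(N-1)}{2\Omega^2},\qquad\beta=1-2\gamma-\frac{1-4\gamma}{N}.$$

Equations (5.3) and (5.7) give

$$E^{(2)}-E_{\rm MF}=-\frac{2\gamma^2\Omega}{\beta+\sqrt{\beta^2-4\gamma^2(1-7/N+9/N^2)}} .\tag{5.8}$$

Expanding (5.8) and (5.1), with $1-4\gamma=\omega^2/\Omega^2$, we obtain

$$\frac{E_{\rm MF}-E^{(2)}}{E_{\rm MF}-E_{\rm exact}}=1-\frac{(\Omega-\omega)^2(7\Omega+\omega)}{4\omega\Omega^2N}+O(N^{-2}).\tag{5.9}$$

Take $\omega=1$, $N_1=N_2=10^4$ and $\lambda=0.005$, so that $\Lambda_{12}=50$ and $\Lambda_\sigma\approx50$. The closed formulas (5.8) and (5.1) give correlation energies $-3.059$ and $-3.062$, a fraction of **99.9%**. This is the regime of comparable intra- and inter-species parameters in which [2] quotes about 85%. We cannot tell which equations were implemented there, but no further orbitals or excitations are needed to close that gap.

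### C. Optimality at every rank

Take one species with two orbitals and $\Lambda>0$. Then $\Omega^2=\omega^2+2\Lambda$ and $\gamma=\Lambda/(2\Omega^2)\in(0,\frac14)$. If an orbital has weight $\sin^2\theta$ in the excited state, its mean-field energy exceeds $\Omega/2$ by at least $\Omega(1-4\gamma)\sin^2\theta$. So (H2) holds. So does (H3), with

$$B=-2\gamma\Omega,\qquad A=\Omega+B,\qquad t=\frac{\Omega-\omega}{\Omega+\omega},\qquad D=\omega .$$

Only even ranks and even powers of $\varepsilon$ occur.

Write $\varepsilon^2T^\infty$ as a series in $x=\varepsilon z$ and $\varepsilon^2$, and let $S(x)$ be its part at $\varepsilon^2=0$. The coefficient of $x^{l+2}$ in $S$ is the top coefficient of $T^{[l]}$. Since $\varepsilon\partial_z=\varepsilon^2\partial_x$, Lemmas 2 and 3 give

$$xS'=\gamma\,[x+(1-xS')S']^2 .$$

Set $S'=x\,w(y)$ with $y=-x^2$ and $w=\sum_jw_jy^j$. Then

$$w=\gamma(1+w+yw^2)^2,\qquad w_0=t>0 .\tag{5.10}$$

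At order $j\ge1$, this equation expresses $[1-2\gamma(1+t)]w_j=(\omega/\Omega)w_j$ as a polynomial in $w_0,\dots,w_{j-1}$. The polynomial has nonnegative coefficients and contains $w_0w_{j-1}$. Thus every $w_j$ is positive.

Let $m=\lfloor n/2\rfloor$. The formal and truncated amplitudes agree below order $\varepsilon^{2m}$. At that order, write the formal minus the truncated coefficient as $\sum_{j=1}^{m+1}\Delta_jz^{2j}$. Its top term is $\Delta_{m+1}=(-1)^mw_m/(2m+2)$. Subtracting the two versions of (4.8) gives

$$2j\omega\,\Delta_j+B(j+1)(2j+1)\Delta_{j+1}=0\qquad(1\le j\le m).$$

The formal energy coefficient exceeds the truncated one by $B\Delta_1$. Solving the recursion and using (4.10), we find

$$E^{(n)}-E_0=(-1)^m(2m+1)!!\;\gamma\Omega\Big(\frac{\gamma\Omega}{\omega}\Big)^m\frac{w_m}{N^m}+O(N^{-m-1}),\tag{5.11}$$

where $E_0$ is the exact energy in the same two-orbital space. The leading coefficient is nonzero for every $m\ge1$. For $K$ uncoupled copies, the sum of the individual roots is the root in (a), so the errors add. This proves (d). ∎

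## VI. CONCLUSIONS

For a mixture with a unique non-degenerate mean-field minimizer, the coupled-cluster hierarchy has a distinguished root at every rank. An explicit iteration finds it, so no inspection of competing roots is needed. The projected energy gains exactly one power of $1/N$ for every two ranks, and the variational energy gains at least one power per rank. These statements hold for any number of species and in a complete basis. Part (c) also controls the wavefunction, and with it all reduced density matrices.

The results are asymptotic at fixed rank and fixed interaction parameters. We have not estimated how the constants grow with $n$ or near an instability. Fragmented condensates and the three-dimensional dilute limit with contact interactions lie outside the hypotheses.

## APPENDIX

### A. Estimates in the excitation space

**Products.** Let $u,v$ be homogeneous of degrees $i,j$. Their product is $\binom{i+j}{i}^{1/2}$ times the symmetrization of $u\otimes v$. Symmetrization commutes with $\mathcal K$, and on the tensor product $1\otimes\mathcal K\le\mathcal K_{\rm total}\le\mathcal K\otimes\mathcal K$. Hence

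$$\|uv\|_+\le\tbinom{i+j}{i}^{1/2}\|u\|_+\|v\|_+,\qquad\|uv\|_-\le\tbinom{i+j}{i}^{1/2}\|u\|\,\|v\|_- .\tag{A1}$$

**Terms of the Hamiltonian.** Let $O_r$ be a normal-ordered product of $r\le4$ operators $z,\partial$, contracted with a matrix element of $h$ or $W$ whose other indices are occupied. For $u$ of degree $j$,

$$|\langle v,O_ru\rangle|\le C(j+1)^{r/2-1}\|v\|_+\|u\|_+ .\tag{A2}$$

To see this, write the matrix element in first quantization. The $r$ operators contribute at most $C(j+1)^{r/2}$. By (H1), what remains is bounded by a product of energy norms, involving at most two particles on each side. By permutation symmetry, the energy norm of an excited particle of $u$ is at most $C(j+1)^{-1/2}\|u\|_+$. That of an occupied orbital obeys the same bound, since $\mathcal K\ge1+\mathcal N$. The relevant component of $v$ has degree within two of $j$ and is treated alike.

Each component of $e^{-T}\mathcal He^T1$ is a finite sum of terms built from such operators and products of amplitudes. Thus (A1) and (A2) give the continuity used in Section IV C.

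**The Bogoliubov approximation.** Let $u,v\in\mathcal F_N$, with $u$ of degree at most $L$ and $1\le L\le N$. Then

$$|\langle v,(H-E_{\rm MF}-\mathcal H_B)u\rangle|\le C(L/N)^{1/2}\|v\|_+\|u\|_+ .\tag{A3}$$

Indeed, on these degrees each $b_\sigma$ or $b_\sigma^\dagger$ acts as $N_\sigma^{1/2}[1+O(L/N)]$. Group the terms of $H$ by the number $r$ of virtual operators. After the cancellations leading to (4.4), the remaining coefficients in degree $j$ are:

| $r$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| order | $(j+1)^2/N$ | $(j+1)/N^{1/2}$ | $(j+1)/N$ | $N^{-1/2}$ | $N^{-1}$ |

Apply (A2) and sum over degrees by Cauchy–Schwarz, using that $H$ changes the degree by at most two. This proves (A3). By (A2), $\mathcal H_B$ is itself bounded in the $+$ norm. Taking $L=N$ then shows $|\langle v,(H-E_{\rm MF})u\rangle|\le C\|v\|_+\|u\|_+$ on $\mathcal F_N$.

**Gaussians.** For some $s>1$, the norm $\|e^{sT_B}\|^2=\det(1-s^2t^2)^{-1/2}$ is finite. Hence the components $g_{2j}=\Pi_{2j}g$ decay exponentially. The identity $\partial g=(tz)g$ gives

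$$\langle g_{2j},z\cdot k\partial\,g_{2j}\rangle\le2j\,\|k^{1/2}t\|_{\rm HS}^2\|g_{2j-2}\|^2 .$$

Together with (A1), this shows that for polynomials $P$ of bounded degree and every $j$,

$$\|(1+\mathcal N)^jPg\|_+\le C_j\|P\|_+ .\tag{A4}$$

### B. Proof of Lemma 1

Put $A_\pm=A\pm B$, and let $\mathfrak k_+$ be the form domain of $k$, with dual $\mathfrak k_-$. By (H1) and (H3), $c_0k\le A_\pm\le Ck$. By (H1), in an eigenbasis of $k$,

$$\sum_{p,q}\frac{B_{pq}^2}{k_p+k_q}<\infty .\tag{B1}$$

**Existence.** Suppose first that $\mathfrak k$ has finite dimension. Define

$$G=A_-^{-1/2}\big(A_-^{1/2}A_+A_-^{1/2}\big)^{1/2}A_-^{-1/2},\qquad t=(1-G)(1+G)^{-1}.$$

Then $GA_-G=A_+$. This is equivalent to $(1+t)A_+(1+t)=(1-t)A_-(1-t)$, which is (3.3).

With $\rho=c_0/C$ we have $\rho A_-\le A_+\le\rho^{-1}A_-$. Operator monotonicity of the square root gives $\rho^{1/2}\le G\le\rho^{-1/2}$. Thus $\|t\|\le\theta<1$, with $\theta$ independent of the dimension.

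Multiply (3.3) by $t$ and take the trace:

$$2\operatorname{tr}tAt+\operatorname{tr}t^3B=-\operatorname{tr}Bt .$$

In an eigenbasis of $t$ one has $|B_{ii}|\le A_{ii}$, so $|\operatorname{tr}t^3B|\le\operatorname{tr}tAt$. With (B1), this yields

$$c_0\|k^{1/2}t\|_{\rm HS}^2\le|\operatorname{tr}Bt|\le C\|k^{1/2}t\|_{\rm HS}.$$

This bound is also independent of the dimension.

In infinite dimension, apply the construction to the first $M$ eigenvectors of $k$. Take a weak limit of the solutions $t_M$ in the norm $\|k^{1/2}t\|_{\rm HS}$. The limit obeys the same bounds. By (B1) and $k\ge1$, the operator $k^{-1/2}Bk^{-1/2}$ is Hilbert–Schmidt, so $B:\mathfrak k_+\to\mathfrak k_-$ is compact. Hence $\langle t_Mu,Bt_Mv\rangle$ converges for eigenvectors $u,v$ of $k$, and (3.3) passes to the limit.

**Invertibility.** Put $\Theta=1-t^2$. Since $t$ maps $\mathfrak k$ boundedly into $\mathfrak k_+$ and $\Theta^{-1}=1+t^2\Theta^{-1}$, the operator $\Theta$ is an isomorphism of both spaces. Using (3.3),

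$$\Sigma:=D\Theta=\tfrac12\big[(1+t)A_+(1+t)+(1-t)A_-(1-t)\big]\ge c_0k .\tag{B2}$$

On symmetric tensors of degree $j$, it follows that

$$\Big(\sum_iD_i\Big)\Theta^{\otimes j}=\sum_i\Sigma_i\prod_{l\ne i}\Theta_l\ \ge\ c_0(1-\theta^2)^{j-1}\sum_ik_i .$$

This form is bounded and coercive in the $+$ norm, and $\Theta^{\otimes j}$ is an isomorphism in that norm. The Lax–Milgram lemma proves (iii).

**Ground state.** Put $\Xi=\Theta^{-1}\Sigma\Theta^{-1}\ge c_0$. Then $A+tB=\Theta\Xi$, and (3.3) gives $B+tA=-\Theta\Xi t$. Solving these two relations, we find $A=\Xi+t\Xi t$ and $B=-\Xi t-t\Xi$. Normal ordering now shows that

$$\langle u,\mathcal H_Bu\rangle=E_B\|u\|^2+\|\Xi^{1/2}(\partial-tz)u\|^2 .$$

The equations $\partial u=(tz)u$ determine $u$ recursively from its constant term. Hence $g$ is the unique ground state up to a factor. The argument applies to every solution in the class (i), so that solution is unique.

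Finally, the pair $(A-\frac12c_0k,\,B)$ also satisfies (H3), so its Bogoliubov Hamiltonian is bounded below. This gives the lower bound in (ii). ∎

### C. Proof of Lemma 4

In any state, $\langle H\rangle/N$ equals (2.2) with the product states replaced by two-particle reduced density matrices. By (H1), the total one-body energy of $\Psi_N$ is therefore $O(N)$. This gives $\|\Psi_N\|_+^2\le CN$.

**Condensation.** Let $\Gamma_N^{(j)}$ be the reduced density matrix of $j$ bosons from each species. It acts on $\mathfrak G^{\otimes j}$, where $\mathfrak G=\bigotimes_\sigma\mathfrak h_\sigma$. The energy bound and the compact resolvents give trace-norm limits $\Gamma^{(j)}$ along a subsequence.

The quantum de Finetti theorem [11] states that a family of bosonic density matrices of unit trace, consistent under partial traces, has the form

$$\Gamma^{(j)}=\int|\xi^{\otimes j}\rangle\langle\xi^{\otimes j}|\,dP(\xi)$$

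for a probability measure $P$ on the unit sphere of $\mathfrak G$.

Exchanging the two bosons of species $\sigma$ has expectation one in $\Gamma^{(2)}$. In $\xi\otimes\xi$, this expectation is the purity of the $\sigma$-marginal of $\xi$. Hence almost every $\xi$ is a product $\bigotimes_\sigma u_\sigma$.

The forms $h_\sigma+h_\tau+W_{\sigma\tau}$ are closed and nonnegative. By lower semicontinuity, $\int\mathcal E(u)\,dP\le\min\mathcal E$. Assumption (H2) then forces $u=\varphi$ up to phases. Every subsequence has such a further subsequence, so $\langle\mathcal N\rangle=o(N)$.

**Localization.** Let $\chi$ be a Lipschitz function equal to one on $[0,\frac12]$ and zero on $[1,\infty)$, with values in $[0,1]$. For a small fixed $\alpha>0$, put $\chi_j=\chi(j/\alpha N)$ and $\Phi_N=\sum_j\chi_j\Pi_j\Psi_N$. Condensation gives $\|\Phi_N-\Psi_N\|\to0$.

Let $E$ be the eigenvalue of $\Psi_N$. The eigenvalue equation and the bound following (A3) give

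$$\langle\Phi_N,(H-E)\Phi_N\rangle=-\tfrac12\sum_{i,j}(\chi_i-\chi_j)^2\langle\Pi_i\Psi_N,H\,\Pi_j\Psi_N\rangle=O(N^{-2})\|\Psi_N\|_+^2=O(1/N).$$

By (A3) and Lemma 1(ii),

$$\langle\Phi_N,(H-E_{\rm MF})\Phi_N\rangle\ge(c_0-C\sqrt\alpha)\|\Phi_N\|_+^2-C .$$

For small $\alpha$, both $\|\Phi_N\|_+$ and $E-E_{\rm MF}$ are therefore bounded.

**The limit.** The operator $\mathcal K$ has compact resolvent. Along a subsequence, $\Phi_N$ thus converges to a unit vector $\Phi$, strongly in $\mathcal F$ and weakly in the $+$ norm. We may also assume that $E-E_{\rm MF}\to E_\infty\le E_B$.

Let $u$ be a polynomial of finite $+$ norm. For large $N$, the cutoff equals one on all degrees coupled to $u$, so $\langle u,(H-E)\Phi_N\rangle=0$. By (A3), the limit is $\langle u,(\mathcal H_B-E_\infty)\Phi\rangle=0$. Such $u$ are dense in the $+$ norm, and hence $\langle\Phi,\mathcal H_B\Phi\rangle=E_\infty\le E_B$.

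Lemma 1(ii) gives $E_\infty=E_B$ and $\Phi=g/\|g\|$ up to a phase. This holds for every convergent subsequence, which proves the lemma. ∎
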